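# Separating Relatively Quasiconvex Subgroups by Bending Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manning and Martínez-Pedroza showed that relatively quasiconvex subgroups can be separated in hyperbolic quotients when the peripheral subgroups are LERF and slender. They deduced that such subgroups are separable if all hyperbolic groups are residually finite. We give a short proof of both results, allowing torsion. It assumes no combination theorem and no Dehn filling theorem, and it uses no cusped spaces.

The method is to bend paths in the coned-off Cayley graph at its cone points. A single lifting statement then shows that the quotient is hyperbolic, that the image of the subgroup is quasiconvex, and that a given element stays outside that image.

## 1. Main Results

A subgroup is *separable* when it is an intersection of subgroups of finite index. A group is *residually finite* when its trivial subgroup is separable, *LERF* when its finitely generated subgroups are separable, and *slender* when all its subgroups are finitely generated. In a slender LERF group, therefore, every subgroup is separable.

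Agol, Groves and Manning related separability to the residual finiteness of hyperbolic groups.

**Theorem 1.1** [AGM]. *Assume that every hyperbolic group is residually finite. Then quasiconvex subgroups of hyperbolic groups are separable.*

Our subject is the relative version. It is the main theorem of [MM], where it is stated for torsion-free groups.

**Theorem 1.2.** *Assume that every hyperbolic group is residually finite. Let $G$ be a finitely generated group, hyperbolic relative to finitely many slender LERF subgroups. Then every relatively quasiconvex subgroup of $G$ is separable.*

As in [MM], this follows from an unconditional statement about quotients.

**Definition 1.3.** A relatively quasiconvex subgroup is *fully quasiconvex* if its intersection with each conjugate of a peripheral subgroup is finite or has finite index in that conjugate.

**Theorem 1.4.** *Let $G$ be finitely generated and hyperbolic relative to residually finite subgroups $P_1,\dots,P_m$. Let $Q$ be a relatively quasiconvex subgroup such that $P_i\cap x^{-1}Qx$ is separable in $P_i$ for all $i$ and all $x\in G$. For each $g\in G\setminus Q$ there are a fully quasiconvex subgroup $H$ and an epimorphism $\pi\colon G\to\bar G$ such that*

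1. *$Q\le H$ and $\pi(H)=\pi(Q)$;*
2. *$\bar G$ is hyperbolic;*
3. *$\pi(H)$ is quasiconvex in $\bar G$;*
4. *$\pi(g)\notin\pi(H)$.*

Slender LERF peripheral subgroups satisfy these hypotheses for every relatively quasiconvex $Q$. So Theorem 1.4 contains Theorems 1.7 and 1.9 of [MM].

*Proof of Theorem 1.2.* Given $Q$ and $g\notin Q$, take $\pi$ from Theorem 1.4. By Theorem 1.1, some finite index subgroup of $\bar G$ contains $\pi(Q)$ and not $\pi(g)$. Its preimage contains $Q$ and not $g$. ∎

**Remark 1.5.** A recent preprint [OAI] constructs a hyperbolic group that is not residually finite. Granting that result, the assumption in Theorems 1.1 and 1.2 is false, and the lasting content of [MM] is Theorem 1.4. We make no use of [OAI].

The proof in [MM] enlarges $Q$ by repeated use of the combination theorem of [MP]. It then applies the Dehn filling theorem [GM1, Os2] and the results of [AGM] on quasiconvexity under filling, after reconciling two definitions of relative quasiconvexity. Groves and Manning [GM2] later avoided the enlargement by introducing *wide* fillings. Their argument still needs the filling theorem, the uniform hyperbolicity of filled cusped spaces, and Appendix A of [MM]. The proof of Theorem 1.4 below uses none of these results.

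**Remark 1.6.** Several of our ideas have precedents.

- Wideness (Definition 2.4) is a form of the condition in [GM2]. Section 3 is a broken geodesic argument in the spirit of [MP].
- Proposition 4.1 is a Greendlinger lemma of the kind found in [DGO, DHS, CM]. Its use to close up lifted polygons by bending is due to Dahmani, Hagen and Sisto [DHS]; see also [CM].
- The paths in its proof resemble the canoeing paths of [BD+]. Those papers rely on inductive "windmill" constructions. We use instead a tree of least representatives, a device that goes back to Schreier; compare [CL, Su].

What we contribute is this short proof of Proposition 4.1, the lifting statement relative to $Q$ (Proposition 4.2), and the construction of $H$ in one step.

Section 2 contains the definitions and three lemmas. Section 3 constructs $H$, and Section 4 proves Theorem 1.4. Theorem 1.1 may simply be quoted, as it is in [MM]. Since its published proof uses Dehn filling, Appendix A derives it from Proposition 4.2 as well.

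## 2. Preliminaries

### 2.1. Relative hyperbolicity

Let $S$ be a finite generating set of $G$ with $1\notin S$, and let $d_S$ be the word metric. The *coned-off graph* $X$ has edges of length one and three kinds of vertices:

- the elements of $G$;
- a *midpoint* for each $(x,s)\in G\times S$, joined to $x$ and $xs$;
- a *cone vertex* for each $i$ and each coset $C=xP_i$, joined to every element of $C$.

We write $C$ for both the coset and its cone vertex. A path *misses* $C$ if it does not visit the cone vertex. Geodesics in $X$ between elements of $G$ visit the same sequences of elements as geodesics in the relative Cayley graph used in [Os1, MM].

Relative hyperbolicity enters only through two properties.

**(H1)** There is an integer $\delta\geq 1$ such that each vertex on a side of a geodesic triangle in $X$ is within $\delta$ of a vertex on another side.

**(H2)** For each $\ell$ there is $\epsilon(\ell)$ such that, if $a,b\in C$ are joined by a path of length at most $\ell$ missing $C$, then $d_S(a,b)\le\epsilon(\ell)$.

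These come from the two halves of the definition in [MM, §2.2]. The first is weak relative hyperbolicity. The second is bounded coset penetration, applied to an embedded path from $a$ to $b$ and the peripheral edge from $a$ to $b$.

Write $Q^{+\rho}$ for the set of elements within $d_S$-distance $\rho$ of $Q$. It is a union of finitely many cosets $Qx$.

**Definition 2.1** [Os1]. A subgroup $Q$ is *$\sigma$-quasiconvex* if every element of $G$ on a geodesic of $X$ with endpoints in $Q$ lies in $Q^{+\sigma}$. It is *relatively quasiconvex* if this holds for some $\sigma$.

### 2.2. Projections

For a cone vertex $C$ and a vertex $x\ne C$, let $p_C(x)\subseteq C$ be the set of penultimate vertices of geodesics from $x$ to $C$. For $x,y\neq C$ put
$$d_C(x,y)=\sup\{d_S(a,b): a\in p_C(x),\ b\in p_C(y)\}.$$
This function is symmetric and satisfies the triangle inequality. It agrees with $d_S$ on $C$, and $d_{fC}(fx,fy)=d_C(x,y)$ for $f\in G$. The next two lemmas are standard.

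**Lemma 2.2.** *There is a constant $\theta$ such that $d_C(x,y)\le\theta$ whenever some geodesic from $x$ to $y$ misses $C$.*

*Proof.* Take $a\in p_C(x)$ and $b\in p_C(y)$. Complete the given geodesic $[x,y]$ to a triangle with sides $[C,x]\ni a$ and $[C,y]\ni b$. Let $x'$ be the vertex of $[C,x]$ at distance $\delta+1$ from $C$, or $x'=x$ if that side is shorter. A path of length at most $\delta$ that misses $C$ joins $x'$ to a vertex $x''$ on another side. Define $y'$ and $y''$ likewise.

If $x''\in[C,y]$, travel from $a$ to $b$ by way of $x'$ and $x''$. Proceed symmetrically if $y''\in[C,x]$. Otherwise $x''$ and $y''$ lie on $[x,y]$, at most $4\delta+2$ apart, and we travel by way of $x',x'',y'',y'$. In each case the route misses $C$ and has length at most $8\delta+2$. Take $\theta=\epsilon(8\delta+2)$. ∎

In particular $d_C(x,x)\le\theta$. If a concatenation of $r$ geodesics joins $x$ to $y$ and misses $C$, then $d_C(x,y)\le r\theta$.

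**Lemma 2.3.** *Let $z_0,\dots,z_{n+1}$ be vertices with $z_j\neq z_{j+1}$, where $n\ge1$. Suppose that for $1\le j\le n$ the vertex $z_j$ is a cone vertex and $d_{z_j}(z_{j-1},z_{j+1})>2\theta$. Then every geodesic from $z_0$ to $z_{n+1}$ passes through $z_1,\dots,z_n$ in order, and $d_{z_n}(z_0,z_{n-1})\le\theta$.*

*Proof.* A geodesic from $z_0$ to $z_n$ passes through $z_{n-1}$, trivially if $n=1$ and by induction otherwise. Its part up to $z_{n-1}$ misses $z_n$, so $d_{z_n}(z_0,z_{n-1})\le\theta$. Hence $d_{z_n}(z_0,z_{n+1})>\theta$, and every geodesic from $z_0$ to $z_{n+1}$ passes through $z_n$. Apply the induction hypothesis to its part up to $z_n$. ∎

### 2.3. Filling kernels

By *filling kernels* we mean finite index normal subgroups $N_i\lhd P_i$. For $C=xP_i$ put $N_C=xN_ix^{-1}$. This group fixes the vertex $C$, and $N_{fC}=fN_Cf^{-1}$.

**Definition 2.4.** The kernels are *$D$-wide* for a $\sigma$-quasiconvex subgroup $Q$ if, for every cone vertex $C$,
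$$d_S(a,\nu b)>D\qquad\text{whenever } a,b\in C\cap Q^{+\sigma}\text{ and }\nu\in N_C\setminus Q.$$
They are *$D$-long* if they are $D$-wide for the trivial subgroup with $\sigma=0$. Equivalently, $d_S(b,\nu b)>D$ for all $C$, all $b\in C$ and all $\nu\in N_C\setminus\{1\}$.

Both properties persist when the kernels are made smaller.

**Lemma 2.5.** *Under the hypotheses of Theorem 1.4, for every $D$ there are filling kernels that are $D$-long and $D$-wide for $Q$.*

*Proof.* The group $P_i$ acts on the right on the cosets $Qx$, with separable stabilizers $P_i\cap x^{-1}Qx$. So any two distinct cosets lie in different orbits of some finite index normal subgroup of $P_i$. Intersecting finitely many such subgroups, choose $N_i$ so that the cosets making up $Q^{+(\sigma+D)}$ lie in distinct $N_i$-orbits.

Suppose that $a,b\in C\cap Q^{+\sigma}$, that $\nu\in N_C$, and that $d_S(a,\nu b)\le D$. Write $\nu b=bn$ with $n\in N_i$. Both $Qb$ and $Qbn$ lie in $Q^{+(\sigma+D)}$, so they are equal. Thus $\nu\in Q$, which proves wideness. The same argument applies to the trivial subgroup, and we intersect the two choices. ∎

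## 3. Combination of a Quasiconvex Subgroup with Filling Kernels

Let $Q$ be $\sigma$-quasiconvex. Let $\mathcal C_Q$ be the $Q$-invariant set of cone vertices $C$ such that $d_C(q,q')>4\theta$ for some $q,q'\in Q$. Call a subpath of a geodesic with endpoints in $Q$ a *$Q$-segment*. Every element of $G$ on a $Q$-segment lies in $Q^{+\sigma}$.

**Lemma 3.1.** *Every geodesic between distinct vertices $x,y\in Q\cup\mathcal C_Q$ is a $Q$-segment.*

*Proof.* If $x\in\mathcal C_Q$, the triangle inequality gives $q\in Q$ with $d_x(q,y)>2\theta$. Put $q$ before $x$ in the sequence $x,y$. If $y\in\mathcal C_Q$, likewise put an element of $Q$ after $y$. By Lemma 2.3, a geodesic joining the ends of the resulting sequence passes through $x$ and $y$. Its part between them can be replaced by the given geodesic. ∎

**Proposition 3.2.** *If the kernels are $2\theta$-wide for $Q$, then*
$$H=\langle\, Q,\ N_C : C\in\mathcal C_Q\,\rangle$$
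*is fully quasiconvex.*

*Proof.* Each $h\in H$ can be written as $\nu_1\cdots\nu_nq$ with $q\in Q$, $\nu_j\in N_{C_j}$ and $C_j\in\mathcal C_Q$. Take $n$ minimal. Then $C_j\neq C_{j+1}$. Also $\nu_j\notin Q$, since a factor in $Q$ can be moved to the right end by conjugating the later factors.

Put $C_0=1$ and $C_{n+1}=q$. Put $h_j=\nu_1\cdots\nu_j$, with $h_0=1$, and set $z_0=1$ and $z_{j+1}=h_jC_{j+1}$. Then $z_{n+1}=h$. Since $\nu_j$ fixes $C_j$, we have
$$(z_j,z_{j+1})=h_j(C_j,C_{j+1}),\qquad (z_{j-1},z_j,z_{j+1})=h_{j-1}(C_{j-1},C_j,\nu_jC_{j+1}).$$
For $1\le j\le n$, Lemma 3.1 gives $p_{C_j}(C_{j\pm1})\subseteq Q^{+\sigma}$. Wideness then gives $d_{z_j}(z_{j-1},z_{j+1})>2\theta$. By Lemmas 2.3 and 3.1, every geodesic from $1$ to $h$ is a concatenation of $H$-translates of $Q$-segments, meeting at vertices of $H\mathcal C_Q$. Hence $H$ is $\sigma$-quasiconvex.

Now suppose that $H$ has infinite intersection with $fP_if^{-1}$, the stabilizer of $C=fP_i$. Since $d_S$-balls are finite, $d_C(1,h)>6\theta$ for some $h$ in this intersection. A geodesic from $1$ to $h$ then passes through $C$, and its two vertices adjacent to $C$ are more than $4\theta$ apart in $d_S$.

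In the decomposition above, $C$ is either a meeting point or an interior vertex of a translate of a $Q$-segment. In both cases $C\in H\mathcal C_Q$. So $H$ contains $N_C$, which has finite index in $fP_if^{-1}$. ∎

## 4. Fillings of Relatively Hyperbolic Groups

Fix filling kernels. Let $K$ be the normal subgroup generated by all the $N_C$, and let $\pi\colon G\to\bar G=G/K$ be the quotient map.

Suppose that a path is written $\alpha\beta$, where $\alpha$ ends at an interior cone vertex $C$, and let $\nu\in N_C$. We say that the path $\alpha\cdot\nu\beta$ is obtained by *bending at $C$ by $\nu$*. A *backtrack* in a path is an edge followed by its reverse.

### 4.1. Shortening elements of the kernel

**Proposition 4.1.** *Suppose that the kernels are $6\theta$-long. There is a function $\|\cdot\|\colon K\to\mathbb N$ with the following property. For each $k\in K\setminus\{1\}$ there are a cone vertex $C$ and an element $\nu\in N_C\setminus\{1\}$ such that*
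$$d_C(1,\nu k)\le5\theta\qquad\text{and}\qquad\|\nu k\|<\|k\|.$$

*Proof.* Let $F(S)$ be the free group on $S$, and consider the free products
$$F=F(S)*P_1*\dots*P_m,\qquad F'=F(S)*(P_1/N_1)*\dots*(P_m/N_m).$$
Their coned-off graphs $\tilde X$ and $Y$ are trees. The natural map $\tilde X\to X$ is a covering. The natural map $\tilde X\to Y$ is bijective on the edges at each group element or midpoint. On the edges at a cone vertex $fP_i$, it is the quotient by $fN_if^{-1}$.

The *trace* $\tau(\alpha)$ of a path $\alpha$ from $1$ in $X$ is obtained by lifting $\alpha$ to a path from $1$ in $\tilde X$ and projecting to $Y$. It records the word spelled by $\alpha$, with peripheral letters read modulo the $N_i$. The description of the two maps gives three facts.

- Every extension of $\tau(\alpha)$ is the trace of an extension of $\alpha$.
- Two paths from $1$ have the same trace exactly when they differ by a sequence of bends.
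- If $\tau(\alpha)$ is closed, then $\alpha$ ends at some $k\in K$, and $\tau(\alpha\cdot k\beta)=\tau(\alpha)\tau(\beta)$ for every path $\beta$ from $1$.

**Step 1: a subtree of $Y$.** Number the vertices of $Y$. Order the paths from $1$ in $Y$ first by length and then lexicographically. This is a well-ordering $\prec$. Call such a path $w$ *minimal* if $w\preceq\tau(\beta)$ whenever $\alpha,\beta$ are paths from $1$ in $X$ with the same endpoint and $\tau(\alpha)=w$. A path with minimal trace is a geodesic, and paths with distinct minimal traces have distinct endpoints.

A minimal path has no backtrack, since it would otherwise be the trace of a path with a backtrack. An initial part of a minimal path is minimal, because $\tau(\beta)\prec\tau(\alpha)$ remains true when $\alpha$ and $\beta$ are extended by the same path. So the minimal paths are exactly the segments $[1,t]$, with $t$ ranging over the vertices of a subtree $T\subseteq Y$.

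**Step 2: if the trace of a path is embedded in $T$ along a subpath $\eta$, then $\eta$ is embedded and is a concatenation of two geodesics.** Let $\tilde\eta$ be the corresponding path in $\tilde X$. Let $y$ be its vertex whose image $t\in T$ is nearest to $1$. Lift the segment $[t,1]$ to $\tilde X$, starting at $y$. The lift ends at an element of $\ker(F\to F')$. Translating by that kernel does not change images in $Y$, so we may assume that the lift ends at $1$.

Now join $1$ to each vertex of $\tilde\eta$ by following this lift backwards to $y$ and continuing along $\tilde\eta$. These paths project to distinct minimal paths in $Y$. Their images in $X$ are therefore geodesics with distinct endpoints. So $\eta$ is embedded, and its two halves on either side of the image of $y$ are geodesics.

**Step 3: every element of $K$ is reached within $T$.** Call a path from $1$ in $X$ *admissible* if its trace is a closed path in $T$. Concatenation and reversal show that the endpoints of admissible paths form a subgroup $K'\le K$. We prove that $N_C\le K'$ for every path $\alpha$ from $1$ to a cone vertex $C$, by induction on $\tau(\alpha)$.

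Suppose that $\tau(\alpha)$ is minimal, and let $\nu\in N_C$. Follow $\alpha$ and then its reverse, and bend at $C$ by $\nu$. The result is an admissible path ending at $\nu$.

Otherwise there are paths $\alpha',\beta$ from $1$ to a common cone vertex $C'$ with $\tau(\beta)\prec\tau(\alpha')=\tau(\alpha)$. By induction $N_{C'}\le K'$. The path $\alpha$ is obtained from $\alpha'$ by a sequence of bends. Each bend takes place at the endpoint of a shorter path from $1$, so by induction it is by an element of $K'$. Thus $C\in K'C'$, and $N_C\le K'$.

Hence $K'=K$. Define $\|k\|$ to be the least length of an admissible path ending at $k$.

**Step 4: shortening.** Let $\gamma$ be a shortest admissible path ending at $k\ne1$. It has no backtrack. Its trace is a nonconstant closed path in a tree, so the trace does backtrack. Let $z_1,\dots,z_n$, with $n\ge1$, be the successive vertices of $\gamma$ at which the trace turns back. Put $z_0=1$ and $z_{n+1}=k$.

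For $1\le j\le n$, the vertex $z_j$ is a cone vertex. The path $\gamma$ arrives there from $\nu_jb_j$ and leaves to $b_j$, for some $b_j\in z_j$ and $\nu_j\in N_{z_j}\setminus\{1\}$. By Step 2, the part of $\gamma$ between consecutive $z_j$ is an embedded concatenation of two geodesics. So $z_j\neq z_{j+1}$, and Lemma 2.2 gives
$$d_{z_j}(z_{j-1},\nu_jb_j)\le2\theta,\qquad d_{z_j}(b_j,z_{j+1})\le2\theta .$$
Since $d_S(b_j,\nu_jb_j)>6\theta$, the hypothesis of Lemma 2.3 holds. With $C=z_n$ and $\nu=\nu_n$, that lemma yields
$$d_C(1,\nu k)\le d_C(1,z_{n-1})+d_C(z_{n-1},\nu b_n)+d_C(\nu b_n,\nu k)\le5\theta.$$
Bending $\gamma$ at this last turn by $\nu$ gives an admissible path to $\nu k$ that has a backtrack. Hence $\|\nu k\|<\|k\|$. ∎

### 4.2. Lifting paths

Let $\bar X=K\backslash X$. Since each $P_i/N_i$ is finite, $\bar X$ is locally finite and $\bar G$ acts on it properly and cocompactly. So the inclusion $\bar G\subseteq\bar X$ is a quasi-isometry. Paths in $\bar X$ lift to $X$, and lifts of geodesics are geodesics. Bending a path does not change its image in $\bar X$.

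**Proposition 4.2.** *Let $r\ge1$, and suppose that the kernels are $(r+6)\theta$-long and $(r+6)\theta$-wide for a $\sigma$-quasiconvex subgroup $Q$. Let $\gamma$ be a path from $1$ in $X$ whose image in $\bar X$ is a concatenation of at most $r$ geodesics and ends in $\pi(Q)$. Then some sequence of bends turns $\gamma$ into a path ending in $Q$.*

*Proof.* Bend $\gamma$, and choose $q\in Q$, so that the endpoint $y$ of $\gamma$ satisfies $q^{-1}y\in K$ with $\|q^{-1}y\|$ as small as possible. Suppose that $y\ne q$. Proposition 4.1, translated by $q$, gives $C$ and $\nu\in N_C\setminus\{1\}$ with
$$d_C(q,\nu y)\le5\theta,\qquad \|q^{-1}\nu y\|<\|q^{-1}y\|.$$
Minimality has two consequences. First, $\gamma$ misses $C$, or we could bend there and replace $y$ by $\nu y$. Second, $\nu\notin Q$, or we could replace $q$ by $\nu^{-1}q$.

Since $\gamma$ misses $C$, we have $d_C(\nu y,\nu)=d_C(y,1)\le r\theta$. Therefore
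$$d_C(q,\nu)\le(r+5)\theta .$$
The kernels are long, so $d_C(1,\nu)>(r+6)\theta$, and hence $d_C(q,1)>\theta$. A geodesic from $q$ to $1$ thus passes through $C$, arriving from some $a\in p_C(q)$ and leaving to some $b\in p_C(1)$. Both $a$ and $b$ lie in $Q^{+\sigma}$, and
$$d_S(a,\nu b)\le d_C(q,\nu)\le(r+5)\theta .$$
As $\nu\notin Q$, this contradicts wideness. ∎

*Proof of Theorem 1.4.* Put $r=\max\{4,\,2d_S(1,g)\}$. By Lemma 2.5, choose kernels that are $(r+6)\theta$-long and $(r+6)\theta$-wide for $Q$. Proposition 4.2 applies both to $Q$ and to the trivial subgroup.

(1) Take $H$ from Proposition 3.2. It is fully quasiconvex, and $Q\le H\le QK$.

(2) Translate a nonconstant geodesic triangle of $\bar X$ so that it passes through $1$. Read from $1$, its boundary is a concatenation of at most four geodesics. By Proposition 4.2 for the trivial subgroup, it has a closed lift. This lift is a geodesic triangle in $X$, so it satisfies (H1), and so does its image. Thus $\bar X$ and $\bar G$ are hyperbolic.

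(3) A geodesic of $\bar X$ from $1$ to a point of $\pi(Q)$ lifts, by Proposition 4.2, to a geodesic with both endpoints in $Q$. It therefore stays within a uniformly bounded distance of $\pi(Q)$.

(4) Let $\gamma$ be a path from $1$ to $g$ with at most $r$ edges and no cone vertices. It cannot be bent. If $\pi(g)\in\pi(Q)$, Proposition 4.2 shows that $\gamma$ already ends in $Q$, contrary to hypothesis. ∎

## Appendix A. On the Hyperbolic Case

We derive Theorem 1.1 from Proposition 4.2. The induction on height and the choice of peripheral subgroups are those of [AGM]. Besides the elementary theory of hyperbolic groups, we quote three results.

- Finite intersections of quasiconvex subgroups are quasiconvex [Sh].
- A nonelementary hyperbolic group is hyperbolic relative to infinite quasiconvex subgroups $P_1,\dots,P_m$, provided that $P_i\cap xP_jx^{-1}$ is finite unless $i=j$ and $x\in P_i$ [Bo, Theorem 7.11].
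- A finitely generated undistorted subgroup of a finitely generated relatively hyperbolic group is relatively quasiconvex [Hr, Theorem 1.5].

*Proof of Theorem 1.1.* Let $Q$ be quasiconvex in the hyperbolic group $G$, and let $g\notin Q$. We may assume that $Q$ is infinite and has infinite index, since it is otherwise separable.

The *height* $n$ of $Q$ is the largest number of cosets $xQ$ fixed by one infinite subgroup [GMRS]. Such a subgroup contains an element of infinite order. Every coset fixed by that element comes within a uniform distance of each point on a geodesic joining its two fixed points at infinity. So the cosets in question all meet a single ball of uniform radius. Hence $n$ is finite, and there are finitely many $G$-orbits of $n$-element sets $A\subseteq G/Q$ with infinite pointwise stabilizer.

By induction, it suffices to find $\pi$ as in Theorem 1.4 such that $\pi(Q)$ has height less than $n$.

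**The filling.** The setwise stabilizer $P_A$ of such a set contains an intersection of $n$ conjugates of $Q$ with finite index, so it is quasiconvex. The maximality of $n$ has two consequences. The group $P_A\cap P_B$ is finite when $A\ne B$. The group $P_A\cap xQx^{-1}$ has finite index in $P_A$ when $xQ\in A$, and is finite otherwise.

Thus $G$ is hyperbolic relative to the groups $P_i=P_{A_i}$, where the $A_i$ represent the orbits. Since $G$ is residually finite, $Q$ satisfies the hypotheses of Theorem 1.4.

There is a constant $E$ such that $d_C(q,q')\le E$ for all $q,q'\in Q$ whenever $Q\cap\operatorname{Stab}(C)$ is finite. For $C\notin\mathcal C_Q$ the bound $4\theta$ works. For $C\in\mathcal C_Q$, Lemma 3.1 puts every $p_C(q)$ in $C\cap Q^{+\sigma}$. This set is finite, because two of its points in the same coset $Qx$ differ by an element of $Q\cap\operatorname{Stab}(C)$. Finally, $\mathcal C_Q$ has finitely many $Q$-orbits, since its members meet $Q^{+\sigma}$.

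Choose kernels as in the proof of Theorem 1.4. Shrink them so that they are $(2E+8\theta)$-long and $N_i$ fixes each coset in $A_i$. Then $N_C\le Q$ whenever $Q\cap\operatorname{Stab}(C)$ is infinite.

**Values of paths.** For $p\in K\cap P_i$, apply Proposition 4.2 to the trivial subgroup and the path $1,P_i,p$. This shows that $K\cap P_i=N_i$. So an embedded path $\lambda$ in $\bar X$ between elements of $\bar G$ spells a well-defined word in $S^{\pm1}$ and the groups $P_i/N_i$.

Fix a $d_S$-shortest representative of each class in $P_i/N_i$. Substituting these representatives in the word gives an element $v(\lambda)\in G$. The function $v$ is invariant under translation and multiplicative under concatenation at elements of $\bar G$. It takes finitely many values on paths of bounded length.

**Claim.** *If $\lambda$ is an embedded concatenation of three geodesics from $1$ to a point of $\pi(Q)$, then $v(\lambda)\in Q$.*

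Take a lift of $\lambda$ that ends in $Q$. At each cone vertex $C$ with $N_C\le Q$, in turn, bend so that the letter spelled there is the chosen representative. The lift still ends in $Q$ and is embedded.

At any other cone vertex $C$, the parts of the lift before and after $C$ miss $C$ and consist of at most four geodesics in all. The letter at $C$ therefore has length at most $E+4\theta$. Since the kernels are $(2E+8\theta)$-long, it is the unique shortest element of its class. So the lift ends at $v(\lambda)$, which proves the claim.

**The height drops.** Suppose that an infinite subgroup $I\le\bar G$ fixes distinct cosets $x_1^{-1}\pi(Q),\dots,x_n^{-1}\pi(Q)$. For each $t\in I$, choose a geodesic $\lambda_t$ in $\bar X$ from $1$ to $t$.

Fix $j$ and a geodesic $\eta$ from $1$ to $x_j$. Follow $\eta$, then $x_j\lambda_t$, then a translate of the reverse of $\eta$. This path ends at $x_jtx_j^{-1}\in\pi(Q)$. For all but finitely many $t$, it becomes embedded after we erase a loop of length at most $2|\eta|$ at each of its two corners. It then differs from $x_j\lambda_t$ only in initial and terminal parts of bounded length. The claim gives
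$$y_j\,v(\lambda_t)\,y_j'\in Q,\qquad \pi(y_j)=x_j,$$
where $y_j$ and $y_j'$ lie in a finite set independent of $t$.

Infinitely many $t$ give the same elements $y_1,y_1',\dots,y_n,y_n'$. For any two such $t$ and $u$, the element $v(\lambda_t)v(\lambda_u)^{-1}$ fixes the $n$ distinct cosets $y_j^{-1}Q$, and it maps to $tu^{-1}$. So these cosets form one of the sets $A$, and $\pi(P_A)$ is infinite. This is impossible, since $P_A$ is conjugate to some $P_i$ and $P_i/N_i$ is finite. ∎
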